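# A short proof of consistency for latent variable graphical model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandrasekaran, Parrilo and Willsky showed that a likelihood penalized by the $\ell_1$ norm and the trace recovers both the conditional graph and the number of latent variables of a Gaussian model. We give a short proof of their theorem, with its original constants. For a fixed sparse component, the optimal low-rank component is an explicit eigenvalue truncation, and it has the correct rank whenever the sparse component is near the truth. What remains is a graphical lasso problem with a small perturbation, which we solve by minimizing over a box. The argument needs no fixed-point theorem, no optimization over the rank variety, and no comparison of tangent spaces. It also shows that the irrepresentability condition on the low-rank component can be dropped, and that the lower bound on its eigenvalues can be weakened.

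## 1. Introduction and setup

The graph of a Gaussian model is the sparsity pattern of its concentration matrix. When some variables are unobserved, marginalizing over them subtracts a low-rank matrix from the concentration matrix of the others, and the pattern is hidden. Model selection then amounts to separating a sparse matrix from a low-rank one, given only samples.

**Our setup.** Let $\Sigma\succ0$ be the covariance of $p$ observed, centered, jointly Gaussian variables, and write

$$K^*=\Sigma^{-1}=S^*-L^*,\qquad L^*\succeq0 .$$

Here $S^*$ is the concentration matrix conditional on the latent variables, and $L^*$ is the effect of marginalizing over them. From independent samples $X^1,\dots,X^n$ we form $\Sigma^n=\frac1n\sum_i X^i(X^i)^T$. The estimator of Chandrasekaran, Parrilo and Willsky [2] minimizes

$$F(S,L)=-\log\det(S-L)+\langle\Sigma^n,S-L\rangle+\lambda\big(\gamma\|S\|_1+\operatorname{tr}L\big)\tag{1.1}$$

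subject to $S-L\succ0$ and $L\succeq0$. Their main theorem says that, under identifiability conditions, the minimizer has the sign pattern of $S^*$ and the rank of $L^*$, and is close to $(S^*,L^*)$.

**Contributions.** We give a new proof of this theorem, built on one observation. Put $\Gamma=\Sigma^n-\lambda I$. For fixed $S$, the best $L$ is obtained by keeping the part of the spectrum of $\Gamma^{1/2}S\Gamma^{1/2}$ that lies above $1$. If $S$ is close to $S^*$, the shift by $\lambda I$ pushes all but $\operatorname{rank}(L^*)$ of the eigenvalues below $1$. The rank therefore comes from counting eigenvalues, and only the sparse component needs a dual certificate to be checked.

The proof yields a deterministic result, Theorem 4.2, with weaker hypotheses than those of [2]. Apart from elementary matrix analysis, we quote only a bound on the singular values of a Gaussian matrix.

**Related previous work.** The proof in [2] and its supplement passes through a nonconvex program on the rank variety and then a convex program on a data-dependent tangent space. It controls how tangent spaces rotate, inverts the Fisher information on a product of two tangent spaces, and applies Brouwer's theorem. This scheme has been adapted to other models in [4, 7, 11]. General frameworks for model consistency appear in [6, 13].

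The closest recent work is that of Peng and Shen [8], who study a variant of (1.1) in which $L$ may be indefinite. They parametrize the rank variety by an explicit chart and solve the joint stationarity equations by Brouwer's theorem, assuming irrepresentability for both components. Working only at the true tangent space, and measuring the noise in two norms, are features of their analysis that ours shares. We avoid the chart, the joint system and the fixed-point theorem.

Our ingredients have classical sources. Eliminating a low-rank term by an eigendecomposition is standard in maximum-likelihood factor analysis [5, 12]. Our treatment of the sparse component is the primal-dual witness method [9, 14]. It uses the Newton map of [9], with a descent argument in place of Brouwer's theorem. The identities (5.5) below are of the usual kind in subspace perturbation theory [1].

**Outline.** Section 2 fixes notation, and Section 3 gives the identifiability conditions. Section 4 states the results, Section 5 proves them, and Section 6 closes with a discussion.

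## 2. Problem statement and background

We write $\|M\|_2$ for the spectral norm, $\|M\|_\infty$ for the largest absolute entry, and $\|M\|_1$ for the sum of the absolute entries. Thus $\|M\|_\infty\le\|M\|_2$. The inner product is $\langle M,N\rangle=\operatorname{tr}(M^TN)$, and $M^+$ is the pseudoinverse. All subspaces of matrices consist of symmetric matrices, and $\mathcal P$ denotes orthogonal projection onto them.

### 2.1. Problem statement

A feasible pair $(\hat S,\hat L)$ is *algebraically correct* if $\operatorname{sign}(\hat S)=\operatorname{sign}(S^*)$ entrywise and $\operatorname{rank}(\hat L)=\operatorname{rank}(L^*)$. Errors are measured by

$$g_\gamma(S,L)=\max\{\|S\|_\infty/\gamma,\ \|L\|_2\}.$$

Let $\theta$ be the smallest magnitude of a nonzero entry of $S^*$. Let $r$ be the rank of $L^*$ and $\sigma$ its smallest nonzero eigenvalue. We assume $r\ge1$, since the sample size condition of [2] cannot be met when $r=0$.

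### 2.2. Tangent spaces and Fisher information

Let $P$ be the orthogonal projector onto the range of $L^*$, and let $Q=I-P$. The tangent spaces at $S^*$ and $L^*$ are

$$\Omega=\{M:\operatorname{supp}M\subseteq\operatorname{supp}S^*\},\qquad T=\{M:QMQ=0\}.$$

For symmetric $M$ we have $\mathcal P_TM=M-QMQ=PM+QMP$, so

$$\|\mathcal P_TM\|_2\le2\|MP\|_2\le2\|M\|_2.\tag{2.1}$$

The Fisher information is the operator $\mathcal IM=\Sigma M\Sigma$. With $\psi=\|\Sigma\|_2$, it satisfies $\|\mathcal IM\|_2\le\psi^2\|M\|_2$. Finally, set

$$\mu=\max_{M\in\Omega,\ \|M\|_\infty\le1}\|M\|_2,\qquad \xi=\max_{M\in T,\ \|M\|_2\le1}\|M\|_\infty .$$

## 3. Identifiability

### 3.1. Conditions on Fisher information

We first recall the hypotheses of [2]. Let $T'$ range over the tangent spaces to the rank variety for which $\|(\mathcal P_{T'}-\mathcal P_T)M\|_2\le\frac\xi2\|M\|_2$ for all $M$. This family includes $T$. Let $\alpha$ be the largest number, and $\delta,\beta$ the smallest numbers, such that

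$$\|\mathcal P_\Omega\mathcal IM\|_\infty\ge\alpha\|M\|_\infty,\quad \|\mathcal P_{\Omega^\perp}\mathcal IM\|_\infty\le\delta\|M\|_\infty,\quad \|\mathcal IM\|_2\le\beta\|M\|_2\qquad(M\in\Omega),$$

$$\|\mathcal P_{T'}\mathcal IM\|_2\ge\alpha\|M\|_2,\quad \|\mathcal P_{T'^\perp}\mathcal IM\|_2\le\delta\|M\|_2,\quad \|\mathcal IM\|_\infty\le\beta\|M\|_\infty\qquad(M\in T').$$

The assumption in [2] is that, for some $\nu\in(0,\frac12]$ and with $\kappa=\frac{\nu\alpha}{\beta(2-\nu)}$,

$$\frac\delta\alpha\le1-2\nu,\qquad \mu\xi\le\frac{\kappa^2}6,\qquad \frac{3\xi}\kappa\le\gamma\le\frac\kappa{2\mu}.\tag{3.1}$$

### 3.2. The conditions used in the proof

We need less than this. It suffices that there be $\alpha,\beta>0$ and $\nu\in(0,\frac12]$ with the following properties.

- **(F1)** For $M\in\Omega$: $\ \|\mathcal P_\Omega\mathcal IM\|_\infty\ge\alpha\|M\|_\infty$ and $\|\mathcal P_{\Omega^\perp}\mathcal IM\|_\infty\le(1-2\nu)\alpha\|M\|_\infty$.
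- **(F2)** For $M\in T$: $\ \|\mathcal P_T\mathcal IM\|_2\ge\alpha\|M\|_2$ and $\|\mathcal IM\|_\infty\le\beta\|M\|_\infty$.
- **(F3)** $\ \dfrac{9\beta\xi}{2\nu\alpha}\le\gamma\le\dfrac{\alpha}{6\mu\psi^2}$.

No space other than $\Omega$ and $T$ appears here, and there is no irrepresentability condition on $T$.

**Lemma 3.1.**

(a) *Conditions (F1)–(F3) imply*

$$\mu\ge1,\qquad \alpha\le\psi^2,\qquad \nu\gamma\le\frac{\alpha}{12\psi^2}\le\frac1{12},\qquad \frac{\alpha}{4\psi}I\preceq\Sigma\preceq\psi I .$$

(b) *Condition (3.1) implies (F1)–(F3), together with $\beta\ge\psi^2$ and $\kappa\le\frac13$.*

## 4. Consistency of the regularized maximum-likelihood program

### 4.1. Main results

The constants of [2] are

$$D=\max\{1,\kappa/3\},\qquad C_1=\psi\Big(1+\frac\alpha{6\beta}\Big),\qquad C_2=\frac{48}\alpha+\frac1{\psi^2},\qquad C_L=\kappa C_2,$$

$$C_{\rm samp}=\frac{\alpha\nu}{32(3-\nu)D}\min\Big\{\frac1{4C_1},\ \frac{\alpha\nu}{256D(3-\nu)\psi C_1^2}\Big\},$$

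$$C_S=\max\Big\{\Big(\frac{6(2-\nu)}\nu+1\Big)C_2^2\psi^2D,\ \ C_2+\frac{3\alpha C_2^2(2-\nu)}{16(3-\nu)}\Big\}.$$

**Theorem 4.1** (Theorem 4.1 of [2]). *Assume (3.1), and suppose that*

$$n\ge\frac p{\xi^4}\max\Big\{\frac{128\psi^2}{C_{\rm samp}^2},2\Big\},\qquad \lambda=\frac{48\sqrt2D\psi(2-\nu)}{\xi\nu}\sqrt{\frac pn},\qquad \sigma\ge\frac{C_L\lambda}{\xi^2},\qquad \theta\ge\frac{C_S\lambda}\mu .$$

*Then, with probability greater than $1-2\exp(-p)$, the program (1.1) has a unique minimizer $(\hat S,\hat L)$. It is algebraically correct, and*

$$g_\gamma(\hat S-S^*,\hat L-L^*)\le\frac{512\sqrt2(3-\nu)D\psi}{\nu\alpha\xi}\sqrt{\frac pn}.$$

We deduce this from a deterministic statement about the error $E=\Sigma^n-\Sigma$.

**Theorem 4.2.** *Assume (F1)–(F3), and let $\lambda>0$ satisfy*

1. $\|E\|_2\le\lambda/20$ *and* $\|E\|_\infty\le\nu\gamma\lambda/10$;
2. $\lambda\le\nu\gamma\alpha^2/(400\psi^3)$;
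3. $\sigma\ge100\psi^2\lambda/(\nu\gamma\alpha^2)$;
4. $\theta\ge2\gamma\lambda/\alpha$.

*Then (1.1) has a unique minimizer $(\hat S,\hat L)$. It is algebraically correct, and $g_\gamma(\hat S-S^*,\hat L-L^*)\le2\lambda/\alpha$.*

### 4.2. Scaling regimes

In this subsection, implied constants depend only on $\alpha,\beta,\nu,\psi$.

**Corollary 4.3.** *Assume (F1)–(F3), and set $\lambda=\frac{100\psi}{\nu\gamma}\sqrt{p/n}$. Suppose that, with large enough implied constants,*

$$n\gtrsim p/\gamma^4,\qquad \sigma\gtrsim\gamma^{-2}\sqrt{p/n},\qquad \theta\gtrsim\sqrt{p/n}.$$

*Then the conclusions of Theorem 4.2 hold with probability greater than $1-2\exp(-p)$.*

For $\gamma\asymp\xi$, the requirement on $\sigma$ is $\xi^{-2}\sqrt{p/n}$, whereas Theorem 4.1 asks for $\xi^{-3}\sqrt{p/n}$. For $\gamma\asymp1/\mu$, we recover Corollary 4.2 of [2], with $\mu^2\sqrt{p/n}$ in place of $\mu^2\xi^{-1}\sqrt{p/n}$.

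## 5. Proofs

### 5.1. Proof of Lemma 3.1

Since $S^*\succeq K^*\succ0$, the diagonal of $S^*$ is positive, so $I\in\Omega$.

(a) Taking $M=I$ gives $\mu\ge1$ and, by (F1), $\alpha\le\|\Sigma^2\|_\infty\le\psi^2$. The bound on $\nu\gamma$ then follows from (F3).

Let $v$ be a unit eigenvector for the smallest eigenvalue $s$ of $\Sigma$, and let $u$ be a unit vector in the range of $L^*$. The matrix $M=uv^T+vu^T$ lies in $T$, and $\|M\|_2\ge u^TMv\ge1$. Also $\mathcal IM=s(\Sigma uv^T+vu^T\Sigma)$ has norm at most $2s\psi$. By (F2) and (2.1), $\alpha\le4s\psi$.

(b) Conditions (F1) and (F2) are among the inequalities of Section 3.1. Taking $M=I$ there gives $\beta\ge\psi^2\ge\alpha$. As $\nu\le\frac12$, we get $\kappa\le\frac{2\nu\alpha}{3\beta}\le\frac\alpha{3\psi^2}\le\frac13$. Hence the interval for $\gamma$ in (3.1) lies inside the interval in (F3). ∎

### 5.2. Proof strategy for Theorem 4.2

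We minimize first over $L$ and then over $S$. Proposition 5.1 shows that, for every $S$ near $S^*$, the optimal $L$ has rank $r$ and barely affects the entries of the gradient in $S$. We then minimize over $S$ in a small box in $\Omega$, and show that neither the box nor the support constraint is active.

The hypotheses of Theorem 4.2 are in force in Sections 5.3 and 5.4. We use Lemma 3.1(a) there without further mention.

### 5.3. Eliminating the low-rank component

**Proposition 5.1.** *Let $S=S^*+\Delta_S$ be symmetric, with $\|\Delta_S\|_2\le\lambda/(4\psi^2)$. Then $F(S,\cdot)$ has a unique feasible minimizer $L=L(S)$, which is continuous in $S$. Put*

$$K=S-L,\qquad Z=K^{-1}-\Sigma^n,\qquad W=\lambda I+Z .$$

*Then:*

(a) $W\succeq0$, $\ \ker W=\operatorname{range}L$, *and* $\operatorname{rank}L=r$;

(b) $\|L-L^*\|_2\le2\lambda/\alpha$;

(c) $\|Z+\mathcal I\Delta_S\|_\infty<\nu\gamma\lambda$.

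*Proof.* **Step 1: the closed form.** Let $\Gamma=\Sigma^n-\lambda I$, $\ \varepsilon=6\psi\lambda/\alpha$ and $t=\lambda/(4\psi)$. Then $t\le\varepsilon/24$, and $\varepsilon\le1/800$ by hypothesis 2.

The eigenvalues of $\Sigma-\Gamma=\lambda I-E$ lie in $[\frac{19}{20}\lambda,\frac{21}{20}\lambda]$, and those of $\Sigma$ lie in $[\frac\alpha{4\psi},\psi]$. Moreover $\|\Delta_S\|_2\le t/\psi$ and $K^*\succeq I/\psi$. Therefore

$$(1-0.7\varepsilon)\Sigma\preceq\Gamma\preceq(1-t)\Sigma,\qquad (1-t)K^*\preceq S-L^*\preceq(1+t)K^* .$$

Inverting the first chain and comparing it with the second gives

$$K^*\preceq\Gamma^{-1}\preceq(1+\varepsilon)K^*,\qquad (1-\varepsilon)\Gamma^{-1}\preceq S-L^*\prec\Gamma^{-1}.\tag{5.1}$$

Diagonalize $\Gamma^{1/2}S\Gamma^{1/2}=\sum_is_iv_iv_i^T$. By (5.1), this matrix is the sum of a positive semidefinite matrix of rank $r$ and a matrix with spectrum in $[1-\varepsilon,1)$. So every $s_i\ge1-\varepsilon$, and *at most $r$ of the $s_i$ are at least $1$*. Define

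$$L=\Gamma^{-1/2}\Big(\sum_i(s_i-1)_+\,v_iv_i^T\Big)\Gamma^{-1/2},$$

which is continuous in $S$. Since $K=S-L$ and $W=K^{-1}-\Gamma$,

$$K=\Gamma^{-1/2}\Big(\sum_i\min(s_i,1)\,v_iv_i^T\Big)\Gamma^{-1/2},\qquad W=\Gamma^{1/2}\Big(\sum_i(s_i^{-1}-1)_+\,v_iv_i^T\Big)\Gamma^{1/2}.$$

From these formulas,

$$K\succ0,\qquad L\succeq0,\qquad W\succeq0,\qquad WL=0,\qquad \dim\ker W\le r.\tag{5.2}$$

The gradient of the strictly convex function $F(S,\cdot)$ at $L$ is $W$. So (5.2) shows that $L$ is its unique feasible minimizer.

The formula for $K$ also gives $(1-\varepsilon)\Gamma^{-1}\preceq K\preceq\Gamma^{-1}$. By (5.1),

$$-\varepsilon K^*\preceq K-K^*\preceq\varepsilon K^*.\tag{5.3}$$

**Step 2: the rank.** Let $\Delta_L=L-L^*$ and $e=\|\Delta_L\|_2$. Since $\Delta_L=\Delta_S-(K-K^*)$, the bound (5.3) and hypothesis 3 give

$$e\le\frac\lambda{4\psi^2}+\frac{4\psi}{\alpha}\varepsilon\le\frac{25\psi^2\lambda}{\alpha^2}\le\frac{\nu\gamma}4\sigma\le\frac{\alpha}{48\psi^2}\sigma.\tag{5.4}$$

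By Weyl's inequality, $L$ has $r$ eigenvalues that are at least $\sigma-e>0$. By (5.2), its range lies in $\ker W$, which has dimension at most $r$. This proves (a).

Let $\eta=e/(\sigma-e)$, so that $\eta\le\alpha/(47\psi^2)\le1/47$ by (5.4). Split $\Delta_L=\Delta_T+\Delta_\perp$, where $\Delta_\perp=Q\Delta_LQ$ and $\Delta_T\in T$. From $QL^*=0$, $\ L=LL^+L$, $\ P=L^*(L^*)^+$ and $WL=0$, we obtain

$$\Delta_\perp=Q\Delta_LL^+\Delta_LQ,\qquad WP=-W\Delta_L(L^*)^+.\tag{5.5}$$

Hence $\|\Delta_\perp\|_2\le\eta e$ and $\|WP\|_2\le\eta\|W\|_2$.

**Step 3: the error bounds.** The matrix $V=\Sigma^{1/2}(K-K^*)\Sigma^{1/2}$ has norm at most $\varepsilon$ by (5.3), and $K^{-1}=\Sigma^{1/2}(I+V)^{-1}\Sigma^{1/2}$. Writing $(I+V)^{-1}=I-V+V^2(I+V)^{-1}$ and using hypothesis 2, we get

$$Z+\mathcal I\Delta_S=\mathcal I\Delta_L+R-E,\qquad \|R\|_2\le\frac{\psi\varepsilon^2}{1-\varepsilon}\le\frac{\nu\gamma\lambda}{10},\tag{5.6}$$

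where $R=\Sigma^{1/2}V^2(I+V)^{-1}\Sigma^{1/2}$. Equivalently,

$$\mathcal I\Delta_L=W-\lambda I+J,\qquad J=\mathcal I\Delta_S+E-R .$$

Here $\|J\|_2\le(\frac14+\frac1{20}+\frac1{120})\lambda\le\lambda/3$. In particular, $\|W\|_2\le\psi^2e+\frac43\lambda$.

Projecting onto $T$ gives $\mathcal P_T\mathcal I\Delta_T=\mathcal P_TW-\lambda P+\mathcal P_T(J-\mathcal I\Delta_\perp)$. By (F2) and (2.1),

$$\alpha\|\Delta_T\|_2\le2\eta\big(\psi^2e+\tfrac43\lambda\big)+\lambda+\tfrac23\lambda+2\psi^2\eta e .$$

Adding $\alpha\|\Delta_\perp\|_2\le\psi^2\eta e$ yields

$$\alpha e\le\big(\tfrac53+\tfrac83\eta\big)\lambda+5\psi^2\eta e\le\tfrac{81}{47}\lambda+\tfrac5{47}\alpha e .$$

Thus $e\le2\lambda/\alpha$, which is (b).

It follows that $\|\Delta_T\|_2\le(1+\eta)e\le3\lambda/\alpha$. By (F2), (F3) and hypothesis 3,

$$\|\mathcal I\Delta_T\|_\infty\le\beta\xi\cdot\frac{3\lambda}\alpha\le\frac23\nu\gamma\lambda,\qquad \|\mathcal I\Delta_\perp\|_\infty\le\frac{\psi^2e^2}{\sigma-e}\le\frac{48}{47}\cdot\frac{4\psi^2\lambda^2}{\alpha^2\sigma}\le\frac{\nu\gamma\lambda}{20}.$$

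Substituting into (5.6) proves (c), because $\frac23+\frac1{20}+\frac1{10}+\frac1{10}<1$. ∎

### 5.4. Proof of Theorem 4.2

Define

$$\tau=(1+\nu)\gamma\lambda/\alpha,\qquad \mathcal B=\{S\in\Omega:\|S-S^*\|_\infty\le\tau\}.$$

Every $S\in\mathcal B$ has the sign pattern of $S^*$, because $\tau<\theta$. By (F3), it also satisfies $\|S-S^*\|_2\le\mu\tau\le\lambda/(4\psi^2)$, so Proposition 5.1 applies to it.

The continuous function $S\mapsto F(S,L(S))$ attains its minimum on the compact set $\mathcal B$. So (1.1) with the extra constraint $S\in\mathcal B$ has a minimizer. Let $(\hat S,\hat L)$ be any such minimizer. Then $\hat L=L(\hat S)$, and we let $\Delta_S,K,Z,W$ be as in Proposition 5.1.

The pair $(\hat S,\hat L)$ is algebraically correct and obeys the claimed error bound. It remains to show that it is the unique minimizer of (1.1).

**The box is inactive.** On $\mathcal B$, the norm $\|S\|_1$ equals $\langle\operatorname{sign}(S^*),S\rangle$. Hence the gradient of $F(\cdot,\hat L)$ at $\hat S$, within $\Omega$, is

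$$G=\lambda\gamma\operatorname{sign}(S^*)-\mathcal P_\Omega Z .$$

Let $\mathcal H$ be the restriction of $\mathcal P_\Omega\mathcal I$ to $\Omega$. It is self-adjoint and positive definite. We can write

$$G=\mathcal H\Delta_S+b,\qquad b=\lambda\gamma\operatorname{sign}(S^*)-\mathcal P_\Omega(Z+\mathcal I\Delta_S).$$

Proposition 5.1(c) gives $\|b\|_\infty<\alpha\tau$, so $\|\mathcal H^{-1}b\|_\infty<\tau$ by (F1). The Newton step

$$\hat S-\mathcal H^{-1}G=S^*-\mathcal H^{-1}b$$

therefore lies in $\mathcal B$. Optimality of $\hat S$ over the convex set $\mathcal B$ forces $\langle G,-\mathcal H^{-1}G\rangle\ge0$, and hence $G=0$. That is,

$$\mathcal P_\Omega Z=\lambda\gamma\operatorname{sign}(S^*),\qquad \|\hat S-S^*\|_\infty<\tau.\tag{5.7}$$

**The support constraint is inactive.** By (F1) and Proposition 5.1(c),

$$\|\mathcal P_{\Omega^\perp}Z\|_\infty\le(1-2\nu)\alpha\tau+\nu\gamma\lambda=(1-2\nu^2)\gamma\lambda<\gamma\lambda.\tag{5.8}$$

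Substituting $\Sigma^n=K^{-1}-Z$ into (1.1) gives, for every feasible $(S,L)$,

$$F(S,L)=\big[\langle K^{-1},S-L\rangle-\log\det(S-L)\big]+\big[\lambda\gamma\|S\|_1-\langle Z,S\rangle\big]+\langle W,L\rangle.\tag{5.9}$$

The first term is minimized exactly when $S-L=K$. The second is nonnegative and vanishes on $\mathcal B$, by (5.7) and (5.8). The third is nonnegative and vanishes at $\hat L$. So $(\hat S,\hat L)$ minimizes (1.1).

**Uniqueness.** Any other minimizer must minimize all three terms of (5.9). By the first term, it has the form $(\hat S+N,\hat L+N)$ with $N\ne0$. By the second term and (5.8), $N\in\Omega$. By the third term, $WN=0$, so $\operatorname{range}N\subseteq\operatorname{range}\hat L$.

Rescale $N$ so that $\|\hat S+N-S^*\|_\infty=\tau$. Then $\|N\|_2\le2\mu\tau\le\lambda/(2\alpha)$. The nonzero eigenvalues of $\hat L$ are at least $\sigma-2\lambda/\alpha$, which exceeds this bound by hypothesis 3. Hence $\hat L+N\succeq0$.

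The rescaled pair is thus feasible and still minimizes all three terms of (5.9). Its sparse part lies on the boundary of $\mathcal B$. This contradicts (5.7), which holds for every minimizer with $S\in\mathcal B$. ∎

### 5.5. Probabilistic analysis

We use the following bound of Davidson and Szarek [3, Theorem II.13]. Let $Y$ be an $n\times p$ matrix of independent standard Gaussians, with $n\ge p$, and let $u>0$. With probability at least $1-2\exp(-u^2/2)$, all $p$ singular values of $Y$ lie within $\sqrt p+u$ of $\sqrt n$.

**Lemma 5.2.** *If $n\ge2p$, then $\|E\|_2\le10\psi\sqrt{p/n}$ with probability greater than $1-2\exp(-p)$.*

*Proof.* We have $E=\Sigma^{1/2}(Y^TY/n-I)\Sigma^{1/2}$ for such a matrix $Y$. Take $u=\frac32\sqrt p$, and put $x=\frac52\sqrt{p/n}\le2$. With probability at least $1-2\exp(-9p/8)$, we get $\|E\|_2\le\psi x(2+x)\le4\psi x$. ∎

### 5.6. Proof of Theorem 4.1 and Corollary 4.3

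*Proof of Theorem 4.1.* By Lemma 3.1, conditions (F1)–(F3) hold and $\kappa\le\frac13$. Consequently $D=1$, and $\xi\le\gamma\le1$. In particular $n\ge2p$, so we may work on the event of Lemma 5.2. Both $C_L$ and $C_S$ are at least $48\kappa/\alpha$, and this is all we use about them. We check the four hypotheses of Theorem 4.2.

1. By the choice of $\lambda$,
$$\|E\|_\infty\le\|E\|_2\le\frac{10\,\nu\xi\lambda}{48\sqrt2(2-\nu)}\le\frac{\nu\gamma\lambda}{10}\le\frac\lambda{20}.$$

2. The bound on $n$ gives $\lambda\le6(2-\nu)\xi C_{\rm samp}/\nu$. Since $C_1\ge\psi$, we have $C_{\rm samp}\le\alpha^2\nu^2/(8192\psi^3)$. Hence
$$\lambda\le\frac{12\,\nu\xi\alpha^2}{8192\,\psi^3}\le\frac{\nu\gamma\alpha^2}{400\psi^3}.$$

3. By (3.1), $\xi\le\kappa\gamma/3$ and $\xi\le\kappa^2/6\le\kappa/18$. So $\xi^2\le\kappa^2\gamma/54$. Using also $\kappa\le\nu\alpha/\psi^2$,
$$\sigma\ge\frac{48\kappa\lambda}{\alpha\xi^2}\ge\frac{2592\,\lambda}{\alpha\kappa\gamma}\ge\frac{100\psi^2\lambda}{\nu\gamma\alpha^2}.$$

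4. By (3.1), $\theta\ge48\kappa\lambda/(\alpha\mu)\ge96\gamma\lambda/\alpha$.

Theorem 4.2 now gives uniqueness and algebraic correctness. Its error bound is

$$\frac{2\lambda}\alpha=\frac{96\sqrt2(2-\nu)\psi}{\nu\alpha\xi}\sqrt{\frac pn},$$

which is smaller than the bound claimed. ∎

*Proof of Corollary 4.3.* On the event of Lemma 5.2, $\|E\|_2\le\nu\gamma\lambda/10$, which gives hypothesis 1 of Theorem 4.2. For the chosen $\lambda$, hypotheses 2, 3 and 4 are the stated bounds on $n$, $\sigma$ and $\theta$. ∎

## 6. Discussion

The rank of the estimate is controlled by a single inequality, $S-L^*\prec(\Sigma^n-\lambda I)^{-1}$, which holds throughout a neighborhood of $S^*$. This is why no irrepresentability condition is needed for the low-rank component.

The argument relies on both the Gaussian likelihood and the constraint $L\succeq0$. It does not directly cover Ising models [7] or indefinite low-rank terms [8].

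Ren and Zhou [10] obtained weaker signal conditions with a different estimator, and asked whether the gap is due to the program (1.1) or to its analysis. Corollary 4.3 shows that a factor of $1/\xi$ in the condition on $\sigma$ is due to the analysis. We have not determined whether the remaining conditions are sharp for (1.1).
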